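\documentclass[12pt,oneside,a4paper]{amsart}
\usepackage[a4paper,width=150mm,top=25mm,bottom=25mm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[shortlabels]{enumitem}
\usepackage[colorlinks]{hyperref}

\newtheorem{mainthm}{Theorem}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{example}[thm]{Example}
\theoremstyle{remark}
\newtheorem{remark}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\A}{\mathbb{A}}
\newcommand{\G}{\mathbb{G}}
\newcommand{\Qb}{\overline{\Q}}
\newcommand{\pl}{\Gamma^{\mathrm{pl}}}
\newcommand{\plcm}{\Gamma^{\mathrm{pl},R}_{\mathrm{CM}}}
\newcommand{\plpi}{\Gamma^{\mathrm{pl},R}_{\pi_0}}
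\newcommand{\ab}{\mathrm{ab}}
\newcommand{\ad}{\mathrm{ad}}
\newcommand{\der}{\mathrm{der}}
\newcommand{\simc}{\mathrm{sc}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\bb}{\mathbf{b}}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Sh}{Sh}
\DeclareMathOperator{\CM}{CM}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\GU}{GU}
\DeclareMathOperator{\GSp}{GSp}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\art}{art}
\DeclareMathOperator{\inn}{int}
\DeclareMathOperator{\Lie}{Lie}

\begin{document}

\title[Plectic Galois action on general Shimura varieties]{The plectic Galois action on CM points and connected components of general Shimura varieties}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $H$ be any connected reductive group over a totally real field $F$.
For every Shimura variety attached to $R_{F/\Q}H$ we extend the Galois action on CM points to the plectic reflex group.
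We prove that this is the only extension which is functorial and commutes with Hecke operators, and that it is compatible with an explicit action on connected components.
We also determine which special subvarieties it respects.
For the variants of the Hilbert modular variety, it follows that Leonhardt's action is independent of the splitting used to define it, and that it extends to the whole group which he lets act on components.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

The CM points of a Hilbert modular variety have more symmetries than the Galois group accounts for.
Nekov\'a\v{r} \cite{Ne} found them on the PEL Hilbert modular variety of a totally real field $F$, by extending Tate's half transfer to the plectic Galois group $\pl=\Aut_F(F\otimes_\Q\Qb)$.
Nekov\'a\v{r} and Scholl then conjectured plectic symmetries for every Shimura variety whose group is a Weil restriction from $F$, and announced an action on CM points for $R_{F/\Q}\GL_2$ \cite[Prop.~6.8]{NS}.

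The most general result on CM points known to us is due to Leonhardt \cite[Thms~1 and~2]{Le}.
For a torus $\G_m\subset R\subset R_{F/\Q}\G_m$, let $G_R\subset R_{F/\Q}\GL_2$ be the preimage of $R$ under the determinant.
Leonhardt lets a subgroup $\plcm$ of $\pl$ act on the CM points of the Shimura variety of $G_R$.
He lets a group $\plpi\supset\plcm$ act on its connected components, and proves that the component map is $\plcm$-equivariant.
The group $\plcm$ and its action are built from a splitting $\chi_F$ of the Artin map, and the dependence on $\chi_F$ is left open.

Our purpose is to remove both the restriction to $\GL_2$ and the auxiliary choice.
By an \emph{$F$-datum} we mean a Shimura datum $(G,X)$ with $G=R_{F/\Q}H$.
We assume nothing about the Dynkin type, the derived group, the centre or the weight.
The \emph{plectic reflex group} $\pl_X\subset\pl$ is the stabiliser of the conjugacy class of Hodge cocharacters.
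It meets $\Gamma_\Q$ in the absolute Galois group of the reflex field $E(G,X)$.
Write $\CM(G,X)$ for the set of CM points at infinite level.

\begin{mainthm}[Theorems \ref{thm:action}, \ref{thm:galois} and \ref{thm:unique}]\label{main1}
There is exactly one way to give, for all totally real fields $F$ and all $F$-data $(G,X)$, an action of $\pl_X$ on $\CM(G,X)$ which
\begin{enumerate}[(a)]
\item extends the action of $\Gamma_{E(G,X)}$ defined by the canonical model,
\item commutes with the action of $G(\A_f)$, and
\item is functorial for morphisms of data, including those that enlarge $F$.
\end{enumerate}
\end{mainthm}

The action is given by the explicit formula \eqref{eq:action}.
The connected components of $\Sh(G,X)$ form a torsor under an abelian group $\pi(G)$, and a plectic transfer defines a homomorphism $r_X\colon\pl_X\to\pi(G)$.

\begin{mainthm}[Theorems \ref{thm:pi0} and \ref{thm:centre}, Corollary \ref{cor:hilbert}]\label{main2}
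Let $(G,X)$ be an $F$-datum.
\begin{enumerate}
\item We have $\pi_0(\alpha\mathcal P)=r_X(\alpha)\pi_0(\mathcal P)$ for all $\alpha\in\pl_X$ and $\mathcal P\in\CM(G,X)$.
\item Let $(G',X')\to(G,X)$ be any morphism of Shimura data which is an isomorphism on derived groups.
Then $\pl_X\times_{\pi(G)}\pi(G')$ acts canonically on $\CM(G',X')$, extending the Galois action, and $\pi_0$ is equivariant.
\item For $G'=G_R$ and $G=R_{F/\Q}\GL_2$ this group is $\plpi$, and it is the full stabiliser of $\CM(G',X')$ in $\pl$.
For every $\chi_F$, its action restricts to Leonhardt's action of $\plcm$.
\end{enumerate}
\end{mainthm}

CM points and connected components are the smallest and the largest special subvarieties.
Our last result treats those in between, and also the elements of $\pl$ outside the reflex group.
Call a special subvariety \emph{$F$-special} if it comes from a subgroup $R_{F/\Q}H'$ with $H'\subset H$.

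\begin{mainthm}[Theorems \ref{thm:conj} and \ref{thm:special}]\label{main3}
Let $(G,X)$ be an $F$-datum.
\begin{enumerate}
\item Every $\alpha\in\pl$, together with a special point of $X$, determines an $F$-datum $({}^\alpha G,{}^\alpha X)$ and a Hecke equivariant bijection $\CM(G,X)\to\CM({}^\alpha G,{}^\alpha X)$ which respects connected components.
\item Through their CM points, $\pl_X$ permutes the $F$-special subvarieties at each finite level.
A special subvariety is $F$-special if and only if its set of CM points is stable under an open subgroup of $\pl_X$.
\end{enumerate}
\end{mainthm}

A general Shimura variety has no known moduli interpretation.
We therefore follow the group-theoretic method of Langlands \cite{La} and Milne--Shih \cite{MS1,MS2}, to whom the constructions of \S\ref{sse:tani}, \S\ref{sse:action} and \S\ref{sse:conj} are due for $F=\Q$.
Blake \cite{Bl} gave a plectic form of Langlands' Taniyama element, with values in a power of the Serre group.
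As he points out, already the torus of a CM point for $\GL_2$ need not receive the required map from that power.
We use the same kind of formula directly in the torus of the point.
The contribution of a single real place of $F$ is then ambiguous, but for elements of the plectic reflex group the ambiguities cancel.

The plectic reflex group, and plectic reciprocity in dimension zero, come from \cite{NS}; we claim no novelty for the action on tori, or on components taken by themselves.
The uniqueness proof borrows the reduction to type $A_1$ from the proof of Langlands' conjugation conjecture \cite{Bo,Mi83}.
It then uses $\GSp_4$ to trade a partial complex conjugation for a true one.

We prove nothing about the plectic conjecture for cohomology in positive degree.
For its local version see \cite{LH,DHKZ}, and for completed cohomology of Hilbert modular varieties see \cite{JP}.

\subsection*{Structure of the article}
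Section \ref{se:setup} collects notation, standard facts and some lemmas on $F$-data.
In Section \ref{se:CM} we construct the action and compare it with the Galois action.
Section \ref{se:pi0} proves Theorem \ref{main2}, Section \ref{se:unique} the uniqueness in Theorem \ref{main1}, and Section \ref{se:conj} proves Theorem \ref{main3}.

\section{Set-up}\label{se:setup}

\subsection{Notation}
Number fields are subfields of $\Qb\subset\C$.
Complex conjugation is written $c$ or $z\mapsto\bar z$; a bar over a group of rational points denotes its closure in the finite adelic points.
For a number field $k$ we write $\Gamma_k=\Gal(\Qb/k)$ and $C_k=\A_k^\times/k^\times$.
The Artin map $\art_k$ sends uniformisers to geometric Frobenius elements.
For $L$ totally imaginary it identifies $\Gamma_L^{\ab}$ with $\A_{L,f}^\times/\overline{L^\times}$, and $\overline{L^\times}/L^\times$ is uniquely divisible \cite[(1.2.2)]{Ne}.

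Let $W\twoheadrightarrow\Gamma_\Q$ be the Weil group of $\Q$, and $W_k$ the preimage of $\Gamma_k$ \cite[\S1]{Ta}.
There are isomorphisms $W_k^{\ab}=C_k$ which lift the Artin maps, commute with conjugation, and turn transfer maps into inclusions of idele class groups.
We write $[h]\in C_k$ for the class of $h\in W_k$.
The map from the Weil group of $\R$ \cite[(1.6.1)]{Ta} provides a lift $j\in W$ of $c$ with the following property.
For totally imaginary $L$, let $\infty$ be the place given by $L\subset\C$.
Then $[j^2]\in C_L$ is the class of the idele $\epsilon$ which is $-1$ at $\infty$ and $1$ elsewhere.

Cocharacter groups $X_*(T)$ are written additively, and ${}^g\mu=\inn(g)\circ\mu$.
The group $X_*(R_{E/\Q}\G_m)$ has a basis $[\varphi]$ indexed by the embeddings $\varphi\colon E\to\Qb$.
For a set $\Phi$ of embeddings we put $\mu_\Phi=\sum_{\varphi\in\Phi}[\varphi]$.

\subsection{Shimura varieties}
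A Shimura datum $(G,X)$ is subject only to the axioms \cite[(2.1.1.1--3)]{De79}.
We identify $x\in X$ with its Hodge cocharacter $\mu_x$.
Let $Z$ be the centre of $G$ and $\nu\colon G\to G^{\ab}=G/G^{\der}$ the projection.
On complex points,
\[
\Sh(G,X)=\varprojlim_U\Sh_U(G,X)=G(\Q)\backslash X\times G(\A_f)/\overline{Z(\Q)}.
\]
A $\Q$-torus $T\subset G$ \emph{contains} $x$ if $\mu_x$ factors through $T_\C$.
In that case $x$ is \emph{special} and the points $[x,g]$ are \emph{CM points}.
We use the following standard facts.

\begin{enumerate}[(S1)]
\item If a maximal torus $T$ contains $x$, then $c$ acts as $-1$ on $X_*(T/Z^\circ)$ and on $X_*(T\cap G^{\der})$.
The group
\[
\mathcal K_x=\{u\in G^{\der}(\C)\mid \bar u=\mu_x(-1)\,u\,\mu_x(-1)\}
\]
is a compact real form of $G^{\der}$.
Both statements follow from axiom (2.1.1.2).

\item An injective morphism of Shimura data induces an injection of Shimura varieties at infinite level \cite[1.15]{De71}.

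\item The set $\pi_0\Sh(G,X)=\varprojlim\pi_0\Sh_U(G,X)$ is a torsor under the abelian group $\pi(G)=G(\A_f)/\overline{G(\Q)_+}$, where $G(\Q)_+$ is the stabiliser of a component $X^+$ of $X$ \cite[2.1.14]{De79}.
Also $G(\Q)X^+=X$.
If $G^{\der}$ is simply connected and $D=G^{\ab}$, then $\pi(G)$ is the quotient of $\pi_0(D(\A)/D(\Q))$ by $\nu(Z(\R))$, and
\[
\pi_0[g_\infty x,g_fg]=\nu(g_\infty,g_f)\,\pi_0[x,g]\qquad\text{for }(g_\infty,g_f)\in G(\A);
\]
see \cite[Thm~5.17 and the discussion after it]{Mi05}.

\item A morphism which is an isomorphism on derived groups maps each fibre of $\pi_0$ bijectively onto a fibre of $\pi_0$ \cite[2.1.8]{De79}.
\end{enumerate}

\subsection{The plectic reflex group}
Let $F$ be totally real and $\Sigma=\Hom(F,\Qb)$.
An element $\alpha\in\pl$ is a family $(\alpha_v)_{v\in\Sigma}$ in $\Gamma_\Q$ such that $v\mapsto\alpha v:=\alpha_v\circ v$ permutes $\Sigma$.
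The product is $(\alpha\beta)_v=\alpha_{\beta v}\beta_v$.
In the language of \cite{Le}, $\alpha$ is the bijection $\gamma\mapsto\alpha_{\gamma|F}\gamma$ of $\Gamma_\Q$.
The constant families form the subgroup $\Gamma_\Q$.
For $F\subset F'$, the rule $\alpha_{v'}=\alpha_{v'|F}$ embeds the plectic group of $F$ into that of $F'$.

An \emph{$F$-group} is a group $G=R_{F/\Q}H$, with the connected reductive group $H$ part of the data.
We speak likewise of $F$-tori and $F$-subgroups.
We have $G_{\Qb}=\prod_vH_v$.
A $\Q$-homomorphism of $F$-groups comes from an $F$-homomorphism if and only if it respects these decompositions; we then call it \emph{$F$-linear}.
Every maximal torus of an $F$-group is an $F$-subgroup.

A cocharacter $\mu$ of $G_{\Qb}$ has components $\mu_v$, which we view as cocharacters of $G_{\Qb}$ with values in $H_v$.
Define $\alpha\mu$ by
\[
(\alpha\mu)_{\alpha v}=\alpha_v\mu_v .
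\]
This action preserves conjugacy.

\begin{defn}
An \emph{$F$-datum} is a Shimura datum $(G,X)$ in which $G$ is an $F$-group.
Its \emph{plectic reflex group} $\pl_X$ is the open subgroup of $\pl$ which fixes the conjugacy class of the $\mu_x$.
For $F\subset F'$, a \emph{morphism} from an $F$-datum $(G,X)$ to an $F'$-datum $(G',X')$ is a morphism of Shimura data induced by a homomorphism $H_{F'}\to H'$.
If one exists, then $\pl_X\subset\pl_{X'}$.
\end{defn}

For $v\in\Sigma$ and $\tau\in\Gamma_\Q$ define the \emph{elementary} element $t=t(v,\tau)\in\pl$ as follows: $t_v=\tau$, $t_{\tau v}=\tau^{-1}$ if $\tau v\ne v$, and all other components are $1$.

\begin{lem}\label{lem:gen}
Every $\alpha\in\pl_X$ is a product of elementary elements of $\pl_X$.
\end{lem}

\begin{proof}
Suppose $\alpha_v\ne1$.
As $\alpha_v\mu_v$ is conjugate to $\mu_{\alpha v}$, the element $t=t(v,\alpha_v)$ lies in $\pl_X$.
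The component of $t^{-1}\alpha$ is $1$ at $v$, and at every $u$ with $\alpha_u=1$.
Induct on the number of non-trivial components.
\end{proof}

Call an $F$-group, or an $F$-datum, \emph{quasi-trivial} if $H^{\der}$ is simply connected and $H^{\ab}$ is a product of tori $R_{E/F}\G_m$.
Given a component $X^+$, a \emph{cover} of $(G,X)$ is a morphism of $F$-data $(\tilde G,\tilde X)\to(G,X)$ such that $\tilde G\to G$ is surjective with central kernel, $\tilde G^{\der}$ is simply connected, and $X^+$ is in the image of $\tilde X$.
A component of $\tilde X$ then maps bijectively to $X^+$, and special points correspond.

\begin{lem}[{compare \cite[\S3]{MS2}}]\label{lem:cover}
\leavevmode
\begin{enumerate}
\item Every $F$-datum has a quasi-trivial cover with $\pl_{\tilde X}=\pl_X$.
\item Let $F=\Q$, let $G$ be adjoint and let $K$ be imaginary quadratic.
There is a cover whose centre is compact over $\R$ and whose reflex field lies in $E(G,X)K$.
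\end{enumerate}
\end{lem}

\begin{proof}
Let $T_0\subset H$ be a maximal torus, with preimage $T_0^{\simc}$ in the simply connected cover $H^{\simc}$ of $H^{\der}$.
The $\Gamma_F$-module $\Lambda=X_*(T_0)/X_*(T_0^{\simc})$ does not depend on $T_0$.
Let $\Lambda'\to\Lambda$ be a surjection from a $\Gamma_F$-lattice, and let $\tilde T$ be the torus with cocharacter group $X_*(T_0)\times_\Lambda\Lambda'$.
It contains $T_0^{\simc}$ because $\Lambda'$ is torsion free.
Put
\[
\tilde H=\bigl(H^{\simc}\times\ker(\tilde T\to H^{\ad})\bigr)/Z(H^{\simc}).
\]
This is a central extension of $H$ with maximal torus $\tilde T$, derived group $H^{\simc}$ and $X_*(\tilde H^{\ab})=\Lambda'$.
A cocharacter of $\tilde H$ is a cocharacter of $H$ together with a lift to $\Lambda'$ of its class in $\Lambda$.
Hence lifts of the classes of the $\mu_{x,v}$, for $x\in X^+$, define a cover.

(1) Take $\Lambda'=\Z[\Omega]$, where $\Omega\subset\Lambda$ is a finite Galois stable generating set, so large that its base change along each $v$ contains the class of $\mu_{x,v}$.
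Lift that class to the basis vector it indexes.
If $\alpha\in\pl_X$, then $\alpha_v$ sends the vector chosen at $v$ to the one chosen at $\alpha v$.
So $\alpha\in\pl_{\tilde X}$.

(2) Here $\Lambda$ is finite, and $c$ acts on it as $-1$ by (S1).
Thus $c$ acts on $\Omega=\Lambda\times\Hom(K,\Qb)$ without fixed points, and this action commutes with that of $\Gamma_\Q$.
So $\Lambda'=\Z[\Omega]/(1+c)\Z[\Omega]$ is a $\Gamma_\Q$-lattice on which $c=-1$, and the first projection maps it onto $\Lambda$.
Lift the class of $\mu_x$ to the pair formed by this class and the inclusion of $K$.
\end{proof}

\begin{lem}\label{lem:hasse}
A torsor over $\Q$ under a quasi-trivial $F$-group $G$ has a rational point if it has a real point.
\end{lem}

\begin{proof}
Let $\mathcal T$ be the torsor.
By Hilbert 90, $\mathcal T/G^{\der}\cong G^{\ab}$, so its rational points are dense in its real points.
The image of $\mathcal T(\R)$ is open and non-empty, so the fibre over some rational point has a real point.
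This fibre is a $G^{\der}$-torsor, and $H^1(\Q,G^{\der})\to H^1(\R,G^{\der})$ is injective by the theorem of Kneser, Harder and Chernousov \cite[Thm~6.6]{PR}.
\end{proof}

\section{Plectic Taniyama element and action on CM points}\label{se:CM}

\subsection{The Taniyama element of an $F$-torus}\label{sse:tani}
From now on $L$ is a totally imaginary finite Galois extension of $\Q$ which contains $F$ and splits the tori under consideration.
We enlarge it when necessary.

Let $T$ be an $F$-torus, $\mu\in X_*(T)$ and $\alpha\in\pl$, and put $\lambda=\alpha\mu-\mu$.
Choose lifts $\tilde\alpha_v\in W$ of the $\alpha_v$, and a system $w$ of lifts $w_\rho\in W$ of the elements $\rho\in\Gal(L/\Q)$.
Set
\begin{equation}\label{eq:B}
B_w=B_w(\alpha,\mu)=\sum_{v}\sum_{\rho}\rho^{-1}\mu_v\otimes[w_{\alpha_v\rho}^{-1}\,\tilde\alpha_v\,w_\rho].
\end{equation}
This is an element of $X_*(T)\otimes C_L=T(\A_L)/T(L)$.
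If $w'_\rho=w_\rho h_\rho$ with $h_\rho\in W_L$, then
\begin{equation}\label{eq:change}
B_{w'}-B_w=\sum_{v,\rho}\rho^{-1}\mu_v\otimes([h_\rho]-[h_{\alpha_v\rho}])=-\sum_\rho\rho^{-1}\lambda\otimes[h_\rho],
\end{equation}
since $\rho^{-1}\mu_v=(\alpha_v\rho)^{-1}\alpha_v\mu_v$.
For $\sigma\in\Gal(L/\Q)$ with lift $\tilde\sigma\in W$, reindexing gives
\begin{equation}\label{eq:sigma}
\sigma B_w=B_{w'}\quad\text{for}\quad w'_\rho=w_{\rho\sigma}\tilde\sigma^{-1}.
\end{equation}
In particular, if $\lambda=0$ then $B_w$ is independent of $w$ and Galois invariant.

\begin{defn}
The pair $(\alpha,\mu)$ is \emph{admissible} if $c\lambda=-\lambda$.
The system $w$ is \emph{normalised} if there is a decomposition $\Gal(L/\Q)=\Psi\sqcup c\Psi$ with $1\in\Psi$ and $w_{c\rho}=jw_\rho$ for $\rho\in\Psi$.
Under these two conditions, the \emph{plectic Taniyama element} $f(\alpha,\mu)$ is the image of $B_w$ in
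\[
X_*(T)\otimes\Gamma_L^{\ab}=T(\A_{L,f})/\overline{T(L)}.
\]
A \emph{representative} of $f(\alpha,\mu)$ is a lift $b\in T(\A_{L,f})$ such that $a_\sigma:=\sigma(b)b^{-1}$ lies in $T(L)$ for all $\sigma\in\Gal(L/\Q)$.
\end{defn}

\begin{prop}\label{prop:tani}
Let $(\alpha,\mu)$ be admissible and $w$ normalised.
\begin{enumerate}
\item The element $f(\alpha,\mu)$ is independent of $w$ and the $\tilde\alpha_v$.
A representative remains one when $L$ is enlarged.
\item Let $\bb\in T(\A_L)$ lift $B_w$, with finite part $b$ and component $b_\infty\in T(\C)$ at $\infty$.
Then $b$ is a representative, and
\begin{equation}\label{eq:infty}
\bar b_\infty=a_c\,\lambda(-1)\,b_\infty.
\end{equation}
\item Representatives are unique up to $T(L)\overline{T(\Q)}$.
\item Representatives are functorial in $T$, also for morphisms that enlarge $F$.
If $(\beta,\alpha\mu)$ is admissible too, then $f(\beta\alpha,\mu)=f(\beta,\alpha\mu)f(\alpha,\mu)$.
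\item Suppose that each $\alpha_v$ lies in $\Gamma_L$ and has image $\art_L(s_v)$ in $\Gamma_L^{\ab}$, with $s_v\in\A_{L,f}^\times$.
Then $\prod_vN_{L/\Q}(\mu_v(s_v))\in T(\A_f)$ is a representative.
\end{enumerate}
\end{prop}

\begin{proof}
(1) Only the images in $\Gamma_\Q$ of the lifts matter.
For two normalised systems, $h_\rho$ and $h_{c\rho}$ have the same image in $\Gamma_L$.
As $(c\rho)^{-1}\lambda=-\rho^{-1}\lambda$, the terms of \eqref{eq:change} cancel in pairs.
For $L'\supset L$ use the system $(w_\rho u_k)$, where the $u_k$ represent $W_L/W_{L'}$.
Summing over $k$ applies the transfer to each term of \eqref{eq:B}, and the transfer is the inclusion $C_L\to C_{L'}$.

(2) By \eqref{eq:sigma} we may compute $\sigma B_w-B_w$ from \eqref{eq:change} with $h_\rho=w_\rho^{-1}w_{\rho\sigma}\tilde\sigma^{-1}$.
Let $\rho\in\Psi$.
If $\rho\sigma\in\Psi$, then $h_\rho=h_{c\rho}$.
Otherwise $w_{\rho\sigma}=jw_{c\rho\sigma}$, and so $h_\rho=(w_\rho^{-1}j^2w_\rho)h_{c\rho}$.
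Using admissibility and $\epsilon^2=1$, we find $a_\sigma\in T(L)$ with
\[
\sigma(\bb)\bb^{-1}=a_\sigma\prod_{\rho\in\Psi,\ \rho\sigma\notin\Psi}\rho^{-1}(\lambda(\epsilon)).
\]
The product has trivial finite part, so $b$ is a representative.
For $\sigma=c$ the factor $\rho=1$ occurs, and it is the only one supported at $\infty$.
This gives \eqref{eq:infty}.

(3) The quotient of two representatives defines a Galois invariant element of the uniquely divisible group $\overline{T(L)}/T(L)$.
Such an element is a norm, and the norm maps $\overline{T(L)}$ into $\overline{T(\Q)}$.

(4) Formula \eqref{eq:B} is additive in each $\mu_v$, and a morphism sends $\mu_v$ to the sum of the components above $v$ of the image of $\mu$.
This proves functoriality.
For the product formula, write
\[
w^{-1}_{\beta_{\alpha v}\alpha_v\rho}\tilde\beta_{\alpha v}\tilde\alpha_vw_\rho=(w^{-1}_{\beta_{\alpha v}\alpha_v\rho}\tilde\beta_{\alpha v}w_{\alpha_v\rho})(w^{-1}_{\alpha_v\rho}\tilde\alpha_vw_\rho)
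\]
and reindex the first factors by $(\alpha v,\alpha_v\rho)$.

(5) The element $w_\rho^{-1}\tilde\alpha_vw_\rho$ has image $\art_L(\rho^{-1}s_v)$ in $\Gamma_L^{\ab}$.
\end{proof}

\begin{example}\label{ex:induced}
Let $T=R_{E/\Q}\G_m$ with $F\subset E\subset L$, and let $\mu=\sum n_\varphi[\varphi]$.
Put $\alpha\varphi=\alpha_{\varphi|F}\circ\varphi$.
Choose lifts $s_\varphi\in W$ of the embeddings $\varphi$ and take $w=(s_\varphi u_k)$, where the $u_k$ represent $W_E/W_L$.
We have $\rho^{-1}[\varphi]=[\id]$ exactly when $\rho|_E=\varphi$.
By the definition of the transfer, the coefficient of $[\id]$ in $B_w$ is therefore
\begin{equation}\label{eq:transfer}
\prod_\varphi[s_{\alpha\varphi}^{-1}\,\tilde\alpha_{\varphi|F}\,s_\varphi]^{n_\varphi}\in C_E\subset C_L .
\end{equation}
A Galois invariant element of $X_*(T)\otimes C_L$, or of $X_*(T)\otimes\Gamma_L^{\ab}$, is determined by this coefficient.
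There are three consequences.
\begin{enumerate}
\item If $\alpha\mu=\mu$, then $B_w$ is the element \eqref{eq:transfer} of $C_E=T(\A)/T(\Q)$.
\item Let $F=\Q$, $\mu=[\id]$ and $\tau\in\Gamma_E$.
Then $B_w$ is an idele class with Artin symbol $\tau|_{E^{\ab}}$.
By functoriality, for any torus and any $\tau$ fixing $\mu$, the element $f(\tau,\mu)$ is represented by the reciprocity element that defines the canonical model \cite[(60)--(62)]{Mi05}.
\item Let $E/F$ be a CM quadratic extension and $\Phi$ a CM type.
Choose $s_{c\varphi}=js_\varphi$ for $\varphi$ in some CM type containing $\id$, so that $w$ is normalised.
For $\mu=\mu_\Phi$, the Artin symbol of \eqref{eq:transfer} is the plectic half transfer $F_\Phi(\alpha)$, in the form given in \cite{Bl} and \cite[\S3.1]{Le}.
So \emph{every} element of $\A_{E,f}^\times=T(\A_f)$ with Artin symbol $F_\Phi(\alpha)$ represents $f(\alpha,\mu_\Phi)$.
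\end{enumerate}
\end{example}

\subsection{The action}\label{sse:action}
The following lemma matches the sign $\lambda(-1)$ in \eqref{eq:infty}.
Its two-point form is needed in Section \ref{se:conj}.

\begin{lem}\label{lem:real}
For $i=1,2$ let $x_i\in X^+$ be contained in a maximal torus $T_i$, put $\mu_i=\mu_{x_i}$, and let $\lambda_i\in X_*(T_i)$.
If $\mu_1+\lambda_1$ and $\mu_2+\lambda_2$ are conjugate under $G(\C)$, there is $y\in G^{\der}(\C)$ with
\[
{}^y(\mu_2+\lambda_2)=\mu_1+\lambda_1,\qquad \bar y=\lambda_1(-1)\,y\,\lambda_2(-1).
\]
\end{lem}

\begin{proof}
The identity component of $G^{\der}(\R)$ acts transitively on $X^+$ with compact stabilisers, and $(T_i\cap G^{\der})(\R)$ is a maximal torus of the stabiliser of $x_i$.
So some $k\in G^{\der}(\R)$ conjugates $(T_2,\mu_2)$ to $(T_1,\mu_1)$.
The cocharacters ${}^k(\mu_2+\lambda_2)$ and $\mu_1+\lambda_1$ of $T_1$ are conjugate, so an element of the Weyl group carries the first to the second.
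It has a representative $n$ in the compact form $\mathcal K_{x_1}$.

The element $y=nk$ has the first property, and $\bar y=\mu_1(-1)\,y\,\mu_2(-1)$.
The first property gives $y=(\mu_1+\lambda_1)(-1)\,y\,(\mu_2+\lambda_2)(-1)$.
Substituting this into the formula for $\bar y$ gives the second.
\end{proof}

\begin{thm}\label{thm:action}
Let $(G,X)$ be an $F$-datum, $\alpha\in\pl_X$, and $T\subset G$ an $F$-subtorus containing $x\in X$.
Then $(\alpha,\mu_x)$ is admissible.
For every representative $b$ of $f(\alpha,\mu_x)$ there is $q\in G(L)$ with
\begin{equation}\label{eq:q}
qb\in G(\A_f),\qquad {}^q(\alpha\mu_x)\in X .
\end{equation}
The formula
\begin{equation}\label{eq:action}
\alpha[x,g]=[\,{}^q(\alpha\mu_x),\ qbg\,]
\end{equation}
is independent of all choices and defines an action of $\pl_X$ on $\CM(G,X)$.
This action commutes with $G(\A_f)$ and with morphisms of data.
At finite level its stabilisers are open.
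\end{thm}

\begin{proof}
In a maximal torus containing $T$, the cocharacter $\alpha\mu_x$ is a Weyl conjugate of $\mu_x$.
So $\lambda=\alpha\mu_x-\mu_x$ is a sum of coroots, and $c\lambda=-\lambda$ by (S1).

\emph{(a) Independence of choices.}
We show that neither the existence of $q$ nor the right hand side of \eqref{eq:action} depends on the choices.
The first condition in \eqref{eq:q} says that $\sigma(q)a_\sigma=q$ for all $\sigma$.
It determines $q$ up to left multiplication by $G(\Q)$, which does not affect \eqref{eq:action}.
It also shows that $\inn(q)$ restricts to an isomorphism, defined over $\Q$ and $F$-linear, from $T$ to an $F$-subtorus $T'$ containing ${}^q(\alpha\mu_x)$.

Any other representative is $tzb$ with $t\in T(L)$ and $z\in\overline{T(\Q)}$, and for it we can use $qt^{-1}$.
This multiplies $qbg$ on the left by $qzq^{-1}\in\overline{T'(\Q)}$.
As $T'(\Q)$ fixes ${}^q(\alpha\mu_x)$, the point is unchanged at every finite level.
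For two tori $T_1,T_2$, a representative in $(T_1\cap T_2)^\circ$ serves for both.
If $(x,g)$ is replaced by $(\gamma x,\gamma gz)$ with $\gamma\in G(\Q)$ and $z\in\overline{Z(\Q)}$, use $\gamma b\gamma^{-1}$ and $q\gamma^{-1}$.

\emph{(b) Existence of $q$.}
By Proposition \ref{prop:tani}(4), a morphism of data sends a valid pair $(b,q)$ to a valid pair.
So by (a) and Lemma \ref{lem:cover}(1) we may assume that $G$ is quasi-trivial, that $T$ is maximal, and that $b$ comes from $\bb$ as in Proposition \ref{prop:tani}(2).

The twisted Galois action $q\mapsto\sigma(q)a_\sigma$ on $G_L$ defines a left $G$-torsor over $\Q$.
Lemma \ref{lem:real}, with $x_1=x_2=x$, $\lambda_1=0$ and $\lambda_2=\lambda$, gives $y\in G^{\der}(\C)$ with ${}^y(\alpha\mu_x)=\mu_x$ and $\bar y=y\lambda(-1)$.
By \eqref{eq:infty}, the element $p=yb_\infty^{-1}$ satisfies $\bar pa_c=p$, so it is a real point of the torsor.
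Lemma \ref{lem:hasse} gives a rational point $q$.
Then $qb\in G(\A_f)$ and
\begin{equation}\label{eq:ginfty}
g_\infty:=qb_\infty y^{-1}\in G(\R),\qquad {}^q(\alpha\mu_x)=g_\infty x\in X .
\end{equation}

\emph{(c) The group law.}
The identity acts trivially.
Let $\beta\in\pl_X$, put $x'={}^q(\alpha\mu_x)$, and let $b'\in T(\A_{L,f})$ represent $f(\beta,\alpha\mu_x)$.
Then $qb'q^{-1}$ represents $f(\beta,\mu_{x'})$ in $T'$.
Choose $q'$ for it as in \eqref{eq:q}.
We get
\[
\beta(\alpha[x,g])=[\,{}^{q'q}(\beta\alpha\mu_x),\ q'q\,b'b\,g\,].
\]
This is $(\beta\alpha)[x,g]$, because $b'b$ represents $f(\beta\alpha,\mu_x)$.

Hecke equivariance is visible in \eqref{eq:action}, and functoriality was noted in (b).
In the situation of Proposition \ref{prop:tani}(5) we may take $q=1$, so
\begin{equation}\label{eq:recip}
\alpha[x,g]=\Bigl[x,\ \prod_vN_{L/\Q}(\mu_{x,v}(s_v))\,g\Bigr].
\end{equation}
If the $s_v$ lie in a small open subgroup, the product lies in $gUg^{-1}$.
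Hence the stabiliser of $[x,g]$ at level $U$ is open.
\end{proof}

\subsection{Comparison with the Galois action}
We first record a lemma for comparing two actions.
It rests on Deligne's method of changing the centre \cite{De71,De79}.
Suppose that for every $F$-datum we have a second action $*$ of $\pl_X$ on $\CM(G,X)$, which commutes with Hecke operators and with morphisms.
For $\alpha\in\pl_X$ and $x$ special, call $(\alpha,x)$ \emph{good} if $\alpha*[x,g]=\alpha[x,g]$ for one, and hence every, $g$.

\begin{lem}\label{lem:good}
Assume that the two actions agree whenever $G$ is a torus.
\begin{enumerate}
\item The image of a good pair under a morphism is good.
Conversely, for an injective morphism, a pair is good if its image is.
A pair for a product of data is good if its projections are.
\item Let $\alpha,\beta\in\pl_X$ with $\alpha\mu_x=\beta\mu_x$.
If $(\beta,x)$ is good, so is $(\alpha,x)$.
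\item Let $(G_1,X_1)$ and $(G_2,X_2)$ have the same adjoint $F$-group, let $x_1$ and $x_2$ have the same image in it, and let $\alpha\in\pl_{X_1}\cap\pl_{X_2}$.
If $G_1^{\der}$ is simply connected and $(\alpha,x_1)$ is good, then $(\alpha,x_2)$ is good.
\end{enumerate}
\end{lem}

\begin{proof}
(1) follows from functoriality and (S2).

(2) The element $\beta^{-1}\alpha$ lies in the plectic reflex group of $(T,\{x\})$, for a maximal torus $T$ containing $x$.
So both actions of it send $[x,1]$ to the same point $[x,t]$.
Now apply $\beta$.

(3) Let $G_3=(G_1\times_{G^{\ad}}G_2)^\circ$, and let $X_3$ be the conjugacy class of $x_3=(x_1,x_2)$.
An element of $G^{\ad}(\Qb)$ which carries $\alpha\mu_{x_1}$ to $\mu_{x_1}$ also carries $\alpha\mu_{x_2}$ to $\mu_{x_2}$, since a cocharacter of $G_2$ is determined by its images in $G^{\ad}$ and $G_2^{\ab}$.
Thus $\alpha\in\pl_{X_3}$.
The map $G_3^{\der}\to G_1^{\der}$ is an isomorphism, so $G_3\to G_1\times G_3^{\ab}$ is injective.
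By (1), the pair $(\alpha,x_3)$ is good, and so is its image $(\alpha,x_2)$.
\end{proof}

For a Galois CM field $L$ let $\mathcal S^L$ be the Serre torus, with its cocharacter $\mu^L$.
If $T$ is split by $L$ and $\mu+c\mu$ is defined over $\Q$, there is a unique homomorphism $N_\mu\colon\mathcal S^L\to T$ sending $\mu^L$ to $\mu$.
We need the following known description of the Galois action.

\begin{thm}[Langlands, Deligne, Milne--Shih, Borovoi, Milne]\label{thm:classical}
Let $L$ be a Galois CM field and $\tau\in\Gamma_\Q$.
There is $b(\tau)\in\mathcal S^L(\A_{L,f})$, Galois invariant modulo $\mathcal S^L(L)$, with these properties.
\begin{enumerate}
\item Let $\Phi$ be a CM type of $L$ and $T=R_{L/\Q}\G_m$.
Then $N_{\mu_\Phi}(b(\tau))$ is congruent modulo $T(L)$ to an element of $T(\A_f)$ whose Artin symbol is Tate's half transfer $F_\Phi(\tau)$.
\item Let $(G,X)$ be a Shimura datum with $Z(\R)$ compact and $\tau\in\Gamma_{E(G,X)}$.
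Let $x$ be contained in a maximal torus split by $L$, and put $b=N_{\mu_x}(b(\tau))$.
Then $\tau$ sends the point $[x,g]$ of the canonical model to $[{}^q(\tau\mu_x),qbg]$, for some $q\in G(L)$ satisfying \eqref{eq:q}.
\end{enumerate}
\end{thm}

Here $b(\tau)$ compares the adelic splitting of the Taniyama group with an $L$-point of the fibre over $\tau$ \cite{MS1}.
Part (1) is the Main Theorem of CM \cite{De82}; see also \cite[\S1]{Bl}.
Part (2) is the descent datum of the canonical model \cite[4.13 and 7.14]{MS2}, evaluated at $[x,g]$.
It rests on Langlands' conjugation conjecture, proved in \cite{Bo} and \cite[Thm~7.1]{Mi83}.
There are summaries in \cite[II.4--5]{Mi90} and \cite[\S4]{Or}.

\begin{thm}\label{thm:galois}
For every $F$-datum, the action \eqref{eq:action} restricts on $\Gamma_{E(G,X)}$ to the action defined by the canonical model.
\end{thm}

\begin{proof}
Since \eqref{eq:B} is additive in $\mu$, the action of $\tau\in\Gamma_{E(G,X)}$ does not change if we regard $(G,X)$ as a $\Q$-datum.
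So let $F=\Q$, and let $*$ be the Galois action.
It preserves CM points \cite[\S5]{Or} and is functorial \cite[5.4]{De71}.
By Example \ref{ex:induced}(2), Lemma \ref{lem:good} applies.

The CM types generate the character group of $\mathcal S^L$.
So the maps $N_{\mu_\Phi}$ together embed $X_*(\mathcal S^L)$ as a direct summand of a lattice, and they remain jointly injective after tensoring with $\Gamma_L^{\ab}$.
By Theorem \ref{thm:classical}(1) and Example \ref{ex:induced}(3), $b(\tau)$ therefore represents $f(\tau,\mu^L)$.
If $Z(\R)$ is compact, a maximal torus containing a special point is compact over $\R$, hence split by a CM field.
For such data all pairs are good, by Theorem \ref{thm:classical}(2).

Now let $(G,X)$ and $(\tau,x)$ be arbitrary.
Choose an imaginary quadratic field $K$ which is not contained in the Galois closure of the field of definition of $\mu_x$.
By Lemma \ref{lem:good}(2) we may assume that $\tau$ fixes $K$.
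Lemma \ref{lem:cover}(2) gives a cover of the adjoint datum which has compact centre, contains a lift of the image of $x$, and has reflex field fixed by $\tau$.
By Lemma \ref{lem:good}(3), $(\tau,x)$ is good.
\end{proof}

\section{Plectic action on connected components}\label{se:pi0}

\subsection{Equivariance of $\pi_0$}
Suppose first that $(G,X)$ is quasi-trivial, with $D=G^{\ab}=\prod_iR_{E_i/\Q}\G_m$.
The cocharacter $\nu\circ\mu_x$ is independent of $x$; write its $i$-th component as $\sum_\varphi n_{i,\varphi}[\varphi]$.
Extend each embedding $\varphi$ of $E_i$ to $s_\varphi\in\Gamma_\Q$.

\begin{defn}
For $\alpha\in\pl_X$, let $r_X(\alpha)\in\pi(G)$ be the image of
\[
\Bigl(\prod_{\varphi\colon E_i\to\Qb}(s_{\alpha\varphi}^{-1}\,\alpha_{\varphi|F}\,s_\varphi)^{n_{i,\varphi}}\Bigr)_i\in\prod_i\Gamma_{E_i}^{\ab}=\pi_0(D(\A)/D(\Q)).
\]
For a general $F$-datum, choose a cover as in Lemma \ref{lem:cover}(1), and let $r_X$ be the composite of $r_{\tilde X}$ with $\pi(\tilde G)\to\pi(G)$.
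\end{defn}

\begin{thm}\label{thm:pi0}
For all $\alpha\in\pl_X$ and $\mathcal P\in\CM(G,X)$ we have
\[
\pi_0(\alpha\mathcal P)=r_X(\alpha)\,\pi_0(\mathcal P).
\]
In particular the continuous map $r_X$ is a homomorphism and is independent of all choices.
\end{thm}

\begin{proof}
Every CM point is a Hecke translate of a point $[x,1]$ with $x\in X^+$, and these all lift to the cover.
So we may assume $G$ quasi-trivial.
Take $\bb$, $q$, $y$ and $g_\infty$ as in step (b) of the proof of Theorem \ref{thm:action}.
Then $\alpha[x,g]=[g_\infty x,qbg]$, and by (S3) we must show that $\nu(g_\infty,qb)\in D(\A)$ represents $r_X(\alpha)$.

Consider $d=\nu(q\bb)\in D(\A_L)$.
Its class modulo $D(L)$ is $B_w(\alpha,\nu\circ\mu_x)$, which is Galois invariant because $\alpha$ fixes $\nu\circ\mu_x$.
So $\sigma(d)d^{-1}\in D(L)$.
This element has trivial finite part, since $qb\in G(\A_f)$, so it is trivial.
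Hence $d\in D(\A)$.
Its finite part is $\nu(qb)$.
Its real component is $\nu(qb_\infty)$, which equals $\nu(g_\infty)$ by \eqref{eq:ginfty}, as $y\in G^{\der}(\C)$.
Finally, $d$ represents $r_X(\alpha)$ by Example \ref{ex:induced}(1).
\end{proof}

\subsection{Changing the centre}

\begin{thm}\label{thm:centre}
Let $(G',X')\to(G,X)$ be a morphism from a Shimura datum to an $F$-datum which is an isomorphism on derived groups.
The group $\Gamma'=\pl_X\times_{\pi(G)}\pi(G')$ has a unique action on $\CM(G',X')$ for which the maps to $\CM(G,X)$ and to $\pi_0\Sh(G',X')$ are equivariant.
This action commutes with $G'(\A_f)$ and extends the action of $\Gamma_{E(G',X')}$.
\end{thm}

\begin{proof}
Whether a point is special depends only on its image in the adjoint group.
So (S4) gives
\[
\CM(G',X')=\CM(G,X)\times_{\pi_0\Sh(G,X)}\pi_0\Sh(G',X').
\]
By Theorem \ref{thm:pi0}, $\Gamma'$ acts on this fibre product, and it commutes with $G'(\A_f)$ on both factors.
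An element $\tau\in\Gamma_{E(G',X')}$ commutes with Hecke operators, so it acts on $\pi_0\Sh(G',X')$ by some $r'(\tau)\in\pi(G')$.
By Theorems \ref{thm:galois} and \ref{thm:pi0}, the pair $(\tau,r'(\tau))$ lies in $\Gamma'$ and acts as $\tau$ on both factors.
\end{proof}

\begin{remark}
Such a morphism exists whenever $G'^{\der}=R_{F/\Q}H_1$.
Indeed, let $H$ be the quotient of $G'_F$ by the kernel of the counit $G'^{\der}_F\to H_1$, and use the adjoint map $G'\to R_{F/\Q}H$.
This covers, for example, the unitary and Hilbert--Siegel varieties of PEL type over $F$.
\end{remark}

Let $(G_R,X_R)$ be Leonhardt's datum, and $P\colon\pl\to\Gamma_F^{\ab}$ the product map $P(\alpha)=\prod_vs_{\alpha v}^{-1}\alpha_vs_v$.
By definition \cite[\S4]{Le},
\[
\plpi=\pl\times_{\Gamma_F^{\ab}}\pi_0(R(\A)/R(\Q)).
\]

\begin{cor}\label{cor:hilbert}
The group $\plpi$ acts canonically on $\CM(G_R,X_R)$, and $\pi_0$ is $\plpi$-equivariant.
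The map $\plpi\to\pl$ is injective.
Its image is the stabiliser of $\CM(G_R,X_R)$ inside the CM points for $R_{F/\Q}\GL_2$.
For every splitting $\chi_F$, the action of $\plcm$ in \cite[Thm~1]{Le} is the restriction of this action.
\end{cor}

\begin{proof}
Take $G=R_{F/\Q}\GL_2$, so that $\pl_X=\pl$.
For every $R$, the determinant maps the real centre of $G_R$ onto the identity component of $R(\R)$.
So (S3) gives $\pi(G_R)=\pi_0(R(\A)/R(\Q))$ and $\pi(G)=\Gamma_F^{\ab}$.
As $r_X=P$, the group in Theorem \ref{thm:centre} is $\plpi$.

By (S2) and (S4), $\Sh(G_R,X_R)$ is a union of fibres of $\pi_0$ in $\Sh(G,X)$, and $\pi(G_R)\to\pi(G)$ is injective.
By Theorem \ref{thm:pi0}, $\alpha$ preserves the CM points of this union exactly when $P(\alpha)\in\pi(G_R)$.

The last assertion can be checked in $\Sh(G,X)$.
Write a CM point as $[\mu_\Phi,g]$, where $\Phi$ is a CM type of a field $K\subset M_2(F)$.
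The formula of \cite[\S3.2]{Le} sends it to $[\mu_{\alpha\Phi},fg]$, where $f\in\A_{K,f}^\times$ is a lift of $F_\Phi(\alpha)$ selected by $\chi_F$.
By Example \ref{ex:induced}(3), this is \eqref{eq:action} with $b=f$ and $q=1$, whichever lift is selected.
\end{proof}

\section{Uniqueness of the plectic action}\label{se:unique}

We need a standard property of minuscule cocharacters.

\begin{lem}\label{lem:roots}
Let $\mu$ be a cocharacter of a maximal torus in a reductive group over $\Qb$, with $\langle\xi,\mu\rangle\in\{0,\pm1\}$ for all roots $\xi$.
Let $\mu'$ be a Weyl conjugate of $\mu$.
There are pairwise strongly orthogonal roots $\xi_1,\dots,\xi_k$ with $\langle\xi_i,\mu\rangle=1$ and $\mu'=\mu-\sum\xi_i^\vee$.
\end{lem}

\begin{proof}
Induct on the distance from $\mu$ to $\mu'$ in a Weyl invariant metric.
If $\mu\ne\mu'$, they lie in no common closed chamber, so some root $\xi_1$ has $\langle\xi_1,\mu\rangle=1$ and $\langle\xi_1,\mu'\rangle=-1$.
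The reflection $\mu''=\mu-\xi_1^\vee$ of $\mu$ is closer to $\mu'$.
Choose $\xi_2,\dots,\xi_k$ for the pair $(\mu'',\mu')$.

We have $\langle\xi_1,\mu''\rangle=-1=\langle\xi_1,\mu'\rangle$, so $\sum_{i\ge2}\langle\xi_1,\xi_i^\vee\rangle=0$.
Each $\mu''-\xi_i^\vee$ is a Weyl conjugate of $\mu$, so $\langle\xi_1,\xi_i^\vee\rangle\le0$.
Hence these pairings vanish, and $\langle\xi_i,\mu\rangle=1$.
Neither $\xi_i+\xi_1$ nor $\xi_i-\xi_1$ is a root, because they take the value $2$ on $\mu$ and on $\mu''$ respectively.
\end{proof}

\begin{thm}\label{thm:unique}
Every family of actions $*$ with the properties (a), (b) and (c) of Theorem \ref{main1} is given by \eqref{eq:action}.
\end{thm}

\begin{proof}
We treat tori, then quaternion algebras, then the general case.

\emph{Step 1: tori.}
For an $F$-torus $T$ and $\alpha$ fixing $\mu$, both actions of $\alpha$ on $\Sh(T,\{\mu\})=T(\A_f)/\overline{T(\Q)}$ are translations.
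Let $e_\mu(\alpha)$ be their quotient.
It is multiplicative in $\alpha$, functorial in $(T,\mu)$, and trivial for $\alpha\in\Gamma_\Q$.
If $\alpha$ fixes $\mu$ and $\mu'$, then $e_{\mu+\mu'}(\alpha)=e_\mu(\alpha)e_{\mu'}(\alpha)$, by functoriality for the projections and the multiplication $T\times T\to T$.

Fix $v\in\Sigma$.
Suppose we are given elements $e(T,\kappa)\in T(\A_f)/\overline{T(\Q)}$, functorially, for all $F$-tori $T$ and all cocharacters $\kappa$ with values in the $v$-th factor.
We claim they are trivial.
Make $T^L=R_{L/\Q}\G_m$ an $F$-torus through $v\colon F\to L$.
Every $(T,\kappa)$ receives a morphism from some $(T^L,[\id])$.
For $L'\supset L$ the norm is a morphism $(T^{L'},[\id])\to(T^L,[\id])$.
Hence $e(T^L,[\id])\in\Gamma_L^{\ab}$ lies in the image of $\Gamma_{L'}$ for every $L'$, which proves the claim.

In particular, $e_\kappa(\alpha)=1$ if $\kappa$ has values in the $u$-th factor and $\alpha_u=1$.
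By Lemma \ref{lem:gen} it suffices to show $e_\mu(t)=1$ for $t=t(v,\tau)$ fixing $\mu$.
By what we just saw, we may discard the components of $\mu$ away from $v$ and $\tau v$.
If $\tau v\ne v$, then $\mu=\mu_v+\tau\mu_v$, and we apply the claim to $e(T,\kappa)=e_{\kappa+\tau\kappa}(t)$.
If $\tau v=v$, then $\mu=\mu_v$, and $e_\mu(t)=e_\mu(\tau)e_\mu(\tau^{-1}t)=1$ because $(\tau^{-1}t)_v=1$.

So Lemma \ref{lem:good} applies.
Its part (1) holds, with the same proof, for morphisms that enlarge $F$.

\emph{Step 2: quaternion algebras.}
Let $K/F$ be a CM quadratic extension, and let $d\in F^\times$ be such that $\Sigma_d=\{v\mid v(d)>0\}$ is non-empty.
Let $Q_d=K\oplus uK$ with $u^2=d$ and $zu=u\bar z$ for $z\in K$.
The split real places of $Q_d$ are those in $\Sigma_d$.
For a CM type $\Phi$, let $x(d,\Phi)$ be the sum of the cocharacters $[\varphi]$ of $K^\times$ with $\varphi\in\Phi$ above $\Sigma_d$.
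This is a special point of an $F$-datum for $Q_d^\times$, whose plectic reflex group is the stabiliser of $\Sigma_d$.
We claim that all pairs $(\alpha,x(d,\Phi))$ are good.

For $J\subset\Sigma$ let $c_J\in\pl$ have component $c$ on $J$ and $1$ elsewhere.
By Lemma \ref{lem:good}(2) we may take $\alpha=c_J$ with $\emptyset\ne J\subset\Sigma_d$.

Give $V=K^2$ the hermitian form $\langle z,z'\rangle=z_1\bar z_1'-dz_2\bar z_2'$.
Choose a totally imaginary $\delta\in K$ with $\operatorname{Im}\varphi(\delta)>0$ for $\varphi\in\Phi$, and put $\psi=\Tr_{K/F}(\delta\langle\,,\rangle)$.
The element $-d\delta$ has positive imaginary part on $\Phi'=c_{\Sigma_d}\Phi$.
Hence $x=(\mu_\Phi,\mu_{\Phi'})$ is a special point of an $F$-datum for each of the groups
\[
\GU(V)\ \subset\ \GSp(V,\psi)\ \supset\ \GL_2\times_{\G_m}\GL_2 .
\]
The element $c_J$ lies in all three plectic reflex groups.
For $\GU(V)$ this holds because, at $v\in J\subset\Sigma_d$, it exchanges the two entries of $\mu_{x,v}=([\varphi],[\bar\varphi])$.

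Left multiplication on $V=K\oplus uK$ embeds $Q_d^\times$ into $\GU(V)$ and identifies their derived groups, which are simply connected.
It sends $z\in K^\times$ to $(z,\bar z)$, so $x(d,\Phi)$ differs from $x$ by a central cocharacter.
By Lemma \ref{lem:good}(3), $(c_J,x(d,\Phi))$ is good if and only if $(c_J,x)$ is good for $\GU(V)$.
By Lemma \ref{lem:good}(1) we can test this in $\GSp(V,\psi)$, and then in $\GL_2\times\GL_2$.
As $Q_1=M_2(F)$, we obtain
\begin{equation}\label{eq:trade}
(c_J,x(d,\Phi))\text{ is good}\iff(c_J,x(1,\Phi))\text{ and }(c_J,x(1,\Phi'))\text{ are good}.
\end{equation}
First apply this to a $d$ with $\Sigma_d=J$.
Then $c_J$ and $c\in\Gamma_\Q$ have the same effect on the cocharacter $x(d,\Phi)$.
So the left side holds, by property (a), Theorem \ref{thm:galois} and Lemma \ref{lem:good}(2).
Thus $(c_J,x(1,\Phi))$ is good for every $\Phi$.
Reading \eqref{eq:trade} from right to left now proves the claim for every $d$.

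\emph{Step 3: the general case.}
We may assume that $G$ is not a torus.
Let $T=R_{F/\Q}T_0$ be a maximal torus containing $x$.
By (S1), $T/Z$ is split by a Galois CM field $K\supset F$.
By Lemma \ref{lem:good}(1) we may replace $F$ by the maximal totally real subfield of $K$, and $H$ by its base change.
Then $\Gamma_F$ acts on the roots of $(H,T_0)$ by the quadratic character of $K/F$.

Our action preserves the set of CM points which come from a maximal torus with this property, since it replaces $T$ by the isomorphic torus $qTq^{-1}$.
So by Lemma \ref{lem:gen} it suffices to show that $(\alpha,x)$ is good for $\alpha=t(v,\tau)\in\pl_X$.

Put $\mu=\mu_x$ and $\mu'=\alpha\mu$, and apply Lemma \ref{lem:roots} to $\mu_v$ and $\mu'_v$ in $H_v$.
Since Galois acts on roots by signs, the torus $T_0$ and the root groups of $\pm\xi_1,\dots,\pm\xi_k$ generate a reductive subgroup $H'\subset H$ defined over $F$.
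The conjugacy class $X'$ of $x$ under $R_{F/\Q}H'$ is an $F$-datum: the first two axioms are inherited, and the third holds because $\langle\xi_i,\mu_v\rangle=1$.

The cocharacters $\mu_v$ and $\mu'_v$ are conjugate in $H'_v$.
If $\tau v\ne v$, then $\mu'_{\tau v}=\tau\mu_v$ and $\mu_{\tau v}=\tau\mu'_v$, so these are conjugate in $H'_{\tau v}$.
The other components of $\mu$ and $\mu'$ agree.
Hence $\alpha\in\pl_{X'}$.

By strong orthogonality, $H'^{\ad}$ is a product of $k$ forms of $\mathrm{PGL}_2$, each with a maximal torus $K^\times/F^\times$.
So it is the adjoint group of some $\prod_iQ_{d_i}^\times$, and $x$ has the same image in it as some point $(x(d_i,\Phi_i))_i$.
The element $\alpha$ stabilises each $\Sigma_{d_i}$.
By Step 2 and Lemma \ref{lem:good}(1) and (3), $(\alpha,x)$ is good for $H'$, and therefore for $H$.
\end{proof}

\section{Plectic conjugates and special subvarieties}\label{se:conj}

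\subsection{Conjugation by an arbitrary plectic element}\label{sse:conj}
Let $(G,X)$ be an $F$-datum and $\alpha\in\pl$.
Fix $x\in X^+$ contained in a maximal torus $T$.
The torus $T/Z^\circ$ is compact over $\R$.
So $(\alpha,\mu_x)$ is admissible for it, and its rational points are discrete in its finite adelic points.

Choose $b\in T(\A_{L,f})$ whose image in $T/Z^\circ$ represents $f(\alpha,\mu_x)$.
By Proposition \ref{prop:tani}(3), it is unique up to $T(L)Z^\circ(\A_{L,f})$.
Let $a_\sigma\in(T/Z^\circ)(L)$ be its cocycle, and let ${}^\alpha G$ be the form of $G$ given by the Galois action $g\mapsto a_\sigma^{-1}\sigma(g)a_\sigma$.
This is an $F$-group containing $T$, and $\inn(b)$ is an isomorphism $G(\A_f)\to{}^\alpha G(\A_f)$.
Let ${}^\alpha X$ be the ${}^\alpha G(\R)$-conjugacy class of $\alpha\mu_x$.
Multiplying $b$ by $t\in T(L)$ changes these objects by the isomorphism $\inn(t)$, so they depend only on $\alpha$ and $x$.

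\begin{thm}\label{thm:conj}
\leavevmode
\begin{enumerate}
\item The pair $({}^\alpha G,{}^\alpha X)$ is an $F$-datum, and $\dim{}^\alpha X=\dim X$.
\item There is a canonical bijection $\phi\colon\CM(G,X)\to\CM({}^\alpha G,{}^\alpha X)$, equivariant for $\inn(b)$, with $\phi[x,1]=[\alpha\mu_x,1]$.
Two CM points have the same image under $\pi_0$ if and only if their images under $\phi$ do.
\item Suppose that $(G,X)\subset(G',X')$ is an inclusion of $F$-data and $\alpha\in\pl_{X'}$.
There are an embedding of $F$-data $\iota\colon({}^\alpha G,{}^\alpha X)\to(G',X')$ and $g_0\in G'(\A_f)$ with $\alpha\mathcal P=\iota(\phi\mathcal P)g_0$ for all $\mathcal P\in\CM(G,X)$.
\end{enumerate}
\end{thm}

\begin{proof}
(1) On each $\Q$-simple factor of the adjoint group, $\alpha\mu_x$ and $\mu_x$ have the same weights with the same multiplicities.
This gives the first and third axioms, and the dimension.
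Apply \eqref{eq:infty} in $T/Z^\circ$.
It shows that the complex conjugation of ${}^\alpha G$ agrees with $\inn((\alpha\mu_x)(-1))$ on the compact form $b_\infty\mathcal K_xb_\infty^{-1}$.
This is the second axiom.

(2) Let $x'\in X$ be contained in a maximal torus $T'$, and put $\lambda=\alpha\mu_x-\mu_x$ and $\lambda'=\alpha\mu_{x'}-\mu_{x'}$.
The cocharacters $(1+c)\lambda$ and $(1+c)\lambda'$ are central by (S1).
They have the same image in $G^{\ab}$, so they are equal.
Hence $(\alpha,(\mu_x,\mu_{x'}))$ is admissible for the $F$-torus
\[
S=(T\times T')/Z^\circ,
\]
where $Z^\circ$ is embedded diagonally.

By the uniqueness of $b$, the element $B_w$ for $S$ has a lift $(\bb,\bb')\in(T\times T')(\A_L)$ whose finite part has the form $(b,b')$.
As $(T/Z^\circ)(\Q)$ is discrete, $\overline{S(\Q)}=S(\Q)\overline{T'(\Q)}$.
So among representatives of the form $(b,b')$, the entry $b'$ is unique up to $T'(L)\overline{T'(\Q)}$.
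We define
\begin{equation}\label{eq:phi}
\phi[x',g]=[\,{}^q(\alpha\mu_{x'}),\ qb'gb^{-1}\,],
\end{equation}
where $q\in G(L)$ satisfies $b^{-1}qb'\in G(\A_f)$ and ${}^q(\alpha\mu_{x'})\in{}^\alpha X$.
Such a $q$ is unique up to ${}^\alpha G(\Q)$, and $\inn(q)\colon T'\to{}^\alpha G$ is defined over $\Q$.
So step (a) of the proof of Theorem \ref{thm:action}, applied to $(T',b')$, shows that the existence of $q$ and the point \eqref{eq:phi} do not depend on the choices.

We show next that $q$ exists, and that
\begin{equation}\label{eq:phipi}
\pi_0\,\phi[x',1]=\pi_0[\alpha\mu_x,1]\qquad\text{for }x'\in X^+.
\end{equation}
For existence we may also assume $x'\in X^+$.
Both statements descend from a cover, so let $G$, and hence ${}^\alpha G$, be quasi-trivial.
Let $(a_\sigma,a'_\sigma)\in S(L)$ be the cocycle of $(b,b')$.
The Galois action $q\mapsto a_\sigma^{-1}\sigma(q)a'_\sigma$ defines a left ${}^\alpha G$-torsor, whose rational points are the $q$ with $b^{-1}qb'\in G(\A_f)$.

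Lemma \ref{lem:real} gives $y\in G^{\der}(\C)$ with ${}^y(\alpha\mu_{x'})=\alpha\mu_x$ and $\bar y=\lambda(-1)y\lambda'(-1)$.
By \eqref{eq:infty} for $S$, the element $p=b_\infty y(b'_\infty)^{-1}$ is a real point of the torsor.
Lemma \ref{lem:hasse} gives a rational point $q$.
The element $g_\infty=qp^{-1}\in{}^\alpha G(\R)$ carries $\alpha\mu_x$ to ${}^q(\alpha\mu_{x'})$, which therefore lies in ${}^\alpha X$.

The map $S\to G^{\ab}$, $(t,t')\mapsto\nu(t')\nu(t)^{-1}$, kills $(\mu_x,\mu_{x'})$ and hence $B_w$.
So $d=\nu(q\bb'\bb^{-1})$ lies in $G^{\ab}(L)$.
Its finite part $\nu(qb'b^{-1})$ is Galois invariant, so $d\in G^{\ab}(\Q)$.
Its component at $\infty$ is $\nu(g_\infty)$.
Now (S3) gives \eqref{eq:phipi}.

Equivariance is clear from \eqref{eq:phi}, and for $x'=x$ we can take $b'=b$ and $q=1$.
For $\gamma\in G(\Q)_+$ we have $[x,\gamma]=[\gamma^{-1}x,1]$, so \eqref{eq:phipi} shows that $b\gamma b^{-1}$ is trivial in $\pi({}^\alpha G)$.
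Hence $\inn(b)$ induces a map $\pi(G)\to\pi({}^\alpha G)$.
By \eqref{eq:phipi} again, $\phi$ maps each fibre of $\pi_0$ into a fibre.

Finally, apply the construction to $({}^\alpha G,{}^\alpha X)$, $\alpha^{-1}$ and the point $\alpha\mu_x$.
By Proposition \ref{prop:tani}(4) we may use $b^{-1}$, and we recover $(G,X)$.
For the point ${}^q(\alpha\mu_{x'})$ we may use the representative $(b^{-1},qb'^{-1}q^{-1})$ and the element $q^{-1}$.
The resulting map sends \eqref{eq:phi} back to $[x',g]$.
By symmetry it is inverse to $\phi$, and it too respects the fibres of $\pi_0$.

(3) By Theorem \ref{thm:action} for $G'$, the pairs $(\alpha,\mu_x)$ and $(\alpha,\mu_{x'})$ are admissible for $T$ and $T'$ themselves.
Take $b$ and $b'$ to be representatives in these tori.
Choose $q_0\in G'(L)$ as in \eqref{eq:q} for $b$, and put $\iota=\inn(q_0)$ and $g_0=q_0b$.
The relation $\sigma(q_0)=q_0a_\sigma^{-1}$ shows that $\iota\colon{}^\alpha G\to G'$ is defined over $\Q$, and $\iota(\alpha\mu_x)\in X'$.
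The element $q_0q$ satisfies \eqref{eq:q} for $b'$.
Therefore
\[
\alpha[x',g]=[\,{}^{q_0q}(\alpha\mu_{x'}),\ q_0qb'g\,]=\iota(\phi[x',g])\,g_0.\qedhere
\]
\end{proof}

\subsection{Special subvarieties}
A \emph{special subvariety} $V\subset\Sh_U(G,X)$ is the image of $Y^+\times\{g\}$, where $(M,Y)\subset(G,X)$ is a Shimura subdatum, $Y^+$ is a component of $Y$, and $g\in G(\A_f)$.
It is \emph{$F$-special} if $M$ can be chosen to be an $F$-subgroup.
Let $V_{\CM}$ be the set of CM points of $V$; it is dense in $V$.

\begin{thm}\label{thm:special}
Let $(G,X)$ be an $F$-datum and $V\subset\Sh_U(G,X)$ a special subvariety.
\begin{enumerate}
\item If $V$ is $F$-special and $\alpha\in\pl_X$, then $\alpha(V_{\CM})=V'_{\CM}$ for a unique $F$-special subvariety $V'$, and $\dim V'=\dim V$.
\item The subvariety $V$ is $F$-special if and only if $V_{\CM}$ is stable under an open subgroup of $\pl_X$.
\end{enumerate}
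\end{thm}

\begin{proof}
After conjugating $U$ we may take $g=1$.

Let $M$ be an $F$-subgroup.
Then $V_{\CM}$ is the image of the CM points in one fibre of $\pi_0$ on $\Sh(M,Y)$.
So (1) follows from Theorem \ref{thm:conj}, applied to $(M,Y)\subset(G,X)$.
By Theorem \ref{thm:pi0} and the continuity of $r_Y$, an open subgroup of $\pl_Y$ preserves the CM points of each component of $\Sh_{U\cap M(\A_f)}(M,Y)$.
This proves one direction of (2).

Conversely, let $M$ be arbitrary and let $V_{\CM}$ be stable under an open subgroup.
Fix a special point $x\in Y^+$, and write $\mu=\mu_x$ and $\mathfrak m=\Lie M^{\der}$.
Take $L$ so large that the open subgroup contains every $\alpha$ with all components in $\Gamma_L$.
Choose a prime $p$ that splits completely in $L$, and an embedding $L\to\Q_p$.
Fix $v\in\Sigma$ and $n\in\Z$, and put $t=\mu_v(p^n)\in G(\Q_p)$.

\emph{(a) Some $\gamma\in G(\Q)\cap tU$ stabilises $Y^+$.}
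By \eqref{eq:recip}, some $\alpha$ in the open subgroup satisfies $\alpha[x,g']=[x,tg']$ for all $g'$.
For $\delta\in M^{\simc}(\Q)$ it sends the point $[\delta x,1]=[x,\delta^{-1}]$ of $V$ to $[\delta x,\delta t\delta^{-1}]$.
If $\delta$ is $p$-adically close to $1$, this is $[\delta x,t]$ at level $U$.
By weak approximation for $M^{\simc}$ \cite[Thm~7.8]{PR}, such points $\delta x$ are dense in $Y^+$.
As $V$ is closed, $[y,t]\in V$ for all $y\in Y^+$.

This means that $Y^+$ is covered by the countably many $\gamma Y^+$ with $\gamma\in G(\Q)\cap tU$.
By Baire's theorem, one of them contains a non-empty open subset of $Y^+$.
Both are connected closed complex submanifolds of $X$ of the same dimension, so $\gamma Y^+=Y^+$.

\emph{(b) Each $\mu_v$ normalises $\mathfrak m$.}
The differences $d\mu_y-d\mu_{y'}$, for $y,y'\in Y^+$, span an ideal of $\mathfrak m_\C$.
It contains $[\mathfrak m_\C,d\mu]$, hence every simple factor on which $\mu$ acts non-trivially.
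By the third axiom, $\mathfrak m$ is therefore the smallest $\Q$-subspace of $\Lie G$ whose complexification contains these differences.
So $\gamma$ normalises $\mathfrak m$.

Let $\omega$ span the top exterior power of $\mathfrak m$, viewed in the exterior algebra of $\Lie G$.
As $\gamma$ preserves the Killing form of $\mathfrak m$, we have $\gamma\omega=\pm\omega$.
Thus $\mu_v(p^{-n})\omega\in\pm U_p\omega$, where $U_p$ is the image of $U$ in $G(\Q_p)$.
The right side is bounded and $n\in\Z$ is arbitrary.
So $\omega$ has weight $0$ for $\mu_v$, which proves (b).

\emph{(c) Conclusion.}
Let $\mathfrak p^\pm\subset\mathfrak m_{\Qb}$ be the subspaces of weight $\pm1$ for $\mu$.
By (b) they are stable under $\pm\operatorname{ad}(d\mu_v)$, which acts on them as the projection to $\Lie H_v$.
So they are stable under the action of $F$ on $\Lie G$, and so are their Galois conjugates.
These generate the Lie algebra $\mathfrak m_{\Qb}$, by the third axiom.
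Hence $\mathfrak m$ is an $F$-subalgebra, and $M^{\der}$ is an $F$-subgroup.

The Galois conjugates of the $\mu_v$ generate an $F$-torus $T_x$ which contains $x$ and normalises $M^{\der}$.
So $M'=M^{\der}T_x$ is an $F$-subgroup with derived group $M^{\der}$.
The $M'(\R)$-conjugacy class of $x$ defines an $F$-datum with $Y^+$ as a component.
Thus $V$ is $F$-special.
\end{proof}

\begin{thebibliography}{DHKZ}

\bibitem[Bl]{Bl} C.~Blake, \emph{A plectic Taniyama group}, arXiv:1606.03320.

\bibitem[Bo]{Bo} M.~Borovoi, \emph{Langlands' conjecture concerning conjugation of connected Shimura varieties}, Selecta Math. Soviet. \textbf{3} (1983/84), 3--39.

\bibitem[DHKZ]{DHKZ} P.~Daniels, P.~van Hoften, D.~Kim and M.~Zhang, \emph{Igusa stacks and the cohomology of Shimura varieties II}, arXiv:2603.24921.

\bibitem[De71]{De71} P.~Deligne, \emph{Travaux de Shimura}, S\'eminaire Bourbaki, Exp.~389, Lecture Notes in Math. 244, Springer, 1971, 123--165.

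\bibitem[De79]{De79} P.~Deligne, \emph{Vari\'et\'es de Shimura: interpr\'etation modulaire, et techniques de construction de mod\`eles canoniques}, Proc. Sympos. Pure Math. 33, Part 2, 1979, 247--289.

\bibitem[De82]{De82} P.~Deligne, \emph{Motifs et groupes de Taniyama}, in: Hodge cycles, motives, and Shimura varieties, Lecture Notes in Math. 900, Springer, 1982, 261--279.

\bibitem[JP]{JP} Y.~Jiang and L.~Pan, \emph{Plectic Lie algebra action on Hilbert modular varieties}, arXiv:2609.34465.

\bibitem[La]{La} R.~P.~Langlands, \emph{Automorphic representations, Shimura varieties, and motives. Ein M\"archen}, Proc. Sympos. Pure Math. 33, Part 2, 1979, 205--246.

\bibitem[Le]{Le} M.~Leonhardt, \emph{Plectic Galois action on CM points and connected components of Hilbert modular varieties}, arXiv:2001.11097.

\bibitem[LH]{LH} S.~D.~Li-Huerta, \emph{The plectic conjecture over local fields}, arXiv:2208.09962.

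\bibitem[Mi83]{Mi83} J.~S.~Milne, \emph{The action of an automorphism of $\C$ on a Shimura variety and its special points}, Progr. Math. 35, Birkh\"auser, 1983, 239--265.

\bibitem[Mi90]{Mi90} J.~S.~Milne, \emph{Canonical models of (mixed) Shimura varieties and automorphic vector bundles}, in: Automorphic forms, Shimura varieties, and $L$-functions I, Academic Press, 1990, 283--414.

\bibitem[Mi05]{Mi05} J.~S.~Milne, \emph{Introduction to Shimura varieties}, Clay Math. Proc. 4, 2005, 265--378.

\bibitem[MS1]{MS1} J.~S.~Milne and K.-y.~Shih, \emph{Langlands's construction of the Taniyama group}, Lecture Notes in Math. 900, Springer, 1982, 229--260.

\bibitem[MS2]{MS2} J.~S.~Milne and K.-y.~Shih, \emph{Conjugates of Shimura varieties}, Lecture Notes in Math. 900, Springer, 1982, 280--356.

\bibitem[Ne]{Ne} J.~Nekov\'a\v{r}, \emph{Hidden symmetries in the theory of complex multiplication}, in: Algebra, arithmetic, and geometry II, Progr. Math. 270, Birkh\"auser, 2009, 399--437.

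\bibitem[NS]{NS} J.~Nekov\'a\v{r} and A.~J.~Scholl, \emph{Introduction to plectic cohomology}, Contemp. Math. 664, 2016, 321--337.

\bibitem[Or]{Or} M.~Orr, \emph{Galois conjugates of special points and special subvarieties in Shimura varieties}, arXiv:1812.06819.

\bibitem[PR]{PR} V.~Platonov and A.~Rapinchuk, \emph{Algebraic groups and number theory}, Academic Press, 1994.

\bibitem[Ta]{Ta} J.~Tate, \emph{Number theoretic background}, Proc. Sympos. Pure Math. 33, Part 2, 1979, 3--26.

\end{thebibliography}
\end{document}
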